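# Analytic Amplitudes for a $CP$-Mixed Higgs Boson and Any Number of Jets in Gluon Fusion with Exact Top- and Bottom-Quark Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jets that accompany a neutral Higgs boson $\Phi$ in gluon fusion probe the $CP$ structure of its Yukawa couplings. With exact quark masses, the complete leading-order amplitudes have been known analytically for up to two jets and numerically for three. We derive an explicit formula for any number of jets. It covers every partonic subprocess and helicity, with full color and arbitrary scalar and pseudoscalar couplings. The amplitude is expressed through scalar integrals with at most five propagators. The coefficients are finite sums of products of tree-level gluon currents and are the same for the top and bottom loops. For the pseudoscalar, we show that only triangles with the Higgs boson alone at a corner survive. Their coefficients add up to the heavy-top amplitude, which gives an exact expression for the error of the form-factor-improved effective theory. For five partons, the formula provides all $\Phi+3$-jet amplitudes, and hence the interference behind the $\sin2\Phi_2$ asymmetry, without tensor integrals or hexagons.

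## I. Introduction

A spin-zero boson can have both scalar and pseudoscalar couplings to heavy quarks. Azimuthal correlations of the associated jets distinguish the two and reveal their interference [1]. The angle $\Phi_2$ of Ref. [2] extends this idea to events with several jets. Such events carry much information that two-jet observables miss. An analytic optimal observable for three jets was recently constructed, for the gluonic subprocess in the heavy-top limit [3].

That limit fails at large transverse momentum and when the bottom Yukawa coupling is enhanced. Exact masses were included for two jets in Refs. [4], and for three jets in Refs. [5,6]. The most complete calculation is that of Bhattacharya *et al.* [7], which contains all three-jet subprocesses, both heavy quarks and general $CP$ couplings. There, channels with quarks supply almost half of the pseudoscalar rate at $\tan\beta=1$, and a counting asymmetry in $\sin2\Phi_2$ identifies a mixed state. The amplitudes are obtained by numerical reduction of tensor integrals up to rank-five hexagons.

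Much less is known analytically. The amplitudes with three partons were found long ago [8]. Compact expressions for a scalar and four partons were given by Budge *et al.* [9]. For five partons, the only closed result we know is the equal-helicity gluon amplitude of Ellis and Seth [10], who left the other helicities open.

General methods for one-loop coefficients do exist. They include integrand decomposition [11], expansion of cuts at large loop momentum [12], and process-independent formulas that act on a given cut integrand [13]. We use the ideas of Refs. [11,12], together with the second-order form of the fermion loop [14] and off-shell tree currents [15]. We also borrow two observations: an axial gauge simplifies the propagation of a very energetic particle [16], and eikonal sums cancel for legs that are not color ordered [17].

Here we carry out the expansions once, for all multiplicities and all external states. The result is Eq. (32), with the coefficients (26), (27) and (29)–(31). No limit, derivative or fit remains to be performed. It extends the amplitudes of Ref. [7] from three jets to any number, and those of Refs. [9,10] to all multiplicities, helicities and $CP$ couplings. Ref. [9] noted that the spin terms have lower rank and, for four gluons, that they drop out of certain triangles. We prove the latter property in general and use it to relate the exact pseudoscalar amplitude to the effective theory.

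Section II sets up the loop amplitude. Section III derives the coefficients and describes analytic checks. The results follow in Section IV and the conclusions in Section V.

## II. Theoretical Framework

We take the Yukawa interaction

$$
\mathcal L_{\rm Yuk}=-\sum_{f=t,b}\Phi\,\bar f\,(Y_f+i\gamma_5\widetilde Y_f)\,f ,
\tag{1}
$$

with $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\epsilon^{0123}=+1$. The external partons are massless and do not couple directly to $\Phi$. They have labels in $N=\{1,\dots,n\}$ and incoming momenta $p_i$, so the process has $n-2$ jets. The Higgs boson has label $0$ and momentum $p_0=q=-\sum_{i\in N}p_i$. For a set of labels we write $K_I=\sum_{i\in I}p_i$, and for $I\subset N$ we write $\bar I=N\setminus I$.

At leading order, every graph consists of one heavy-quark loop with trees attached. Let $J_I^\mu$ be the sum of all trees joining the partons in $I$ to one off-shell gluon, including its propagator and the matrix $gT^a$. For a single gluon, $J_i^\mu=gT^{a_i}\varepsilon_i^\mu$. The other currents follow from the Berends–Giele recursion [15].

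Light-quark spinors are treated as anticommuting, which accounts for identical flavors. A current vanishes if its set carries net flavor. We also set $J_I=0$ if $I$ is empty or contains $0$, and $J_N=0$, since a single gluon cannot couple to the color-singlet loop.

Families indexed by sets are multiplied according to $(XY)_I=\sum_{L\subseteq I}X_LY_{I\setminus L}$. The field strength and its spin coupling are

$$
F_I^{\mu\nu}=K_I^\mu J_I^\nu-K_I^\nu J_I^\mu+(J^\mu J^\nu-J^\nu J^\mu)_I ,
\qquad
\Sigma_I=\tfrac12\gamma_\mu\gamma_\nu F_I^{\mu\nu}.
\tag{2}
$$

Let $\Pi_\mu=i\partial_\mu+gA^a_\mu T^a$. For a quark of mass $m$, the part of the one-loop action linear in $\Phi$ is

$$
i\,{\rm Tr}\Big[\Phi(Y+i\gamma_5\widetilde Y)\frac1{\gamma\cdot\Pi-m}\Big]
=im\,{\rm Tr}\Big[\Phi(Y+i\gamma_5\widetilde Y)\frac1{\Pi^2+\Sigma-m^2}\Big].
\tag{3}
$$

This uses only $(\gamma\cdot\Pi)^2=\Pi^2+\Sigma$ and the vanishing of traces with an odd number of Dirac matrices. It therefore holds in $4-2\epsilon$ dimensions with the four-dimensional $\gamma_5$.

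Let $\ell$ be the four-dimensional part of the loop momentum, and $-\mu^2$ the square of the remainder. The vertices and denominators are

$$
V_I(\ell)=(2\ell+K_I)\cdot J_I+(J\cdot J)_I+\Sigma_I ,
\qquad
D(\ell)=\ell^2-M^2,\qquad M^2=m^2+\mu^2 ,
\tag{4}
$$

with $m^2\to m^2-i0$ understood. Expanding Eq. (3) gives

$$
\mathcal M_\Phi=-\sum_{f=t,b}\frac{m_f}{4\pi^2}
\Big[Y_f\,\mathcal A^H(m_f)+\widetilde Y_f\,\mathcal A^A(m_f)\Big],
\tag{5}
$$

$$
\mathcal A^\varphi(m)=\int_\ell\ \sum_{k=1}^n(-1)^k\sum_{(L_1,\dots,L_k)}
\frac{\langle\Gamma_\varphi\,V_{L_k}(\ell_{k-1})\cdots V_{L_1}(\ell_0)\rangle}
{D(\ell_0)\cdots D(\ell_k)} .
\tag{6}
$$

The inner sum runs over ordered partitions of $N$, with $\ell_0=\ell$ and $\ell_i=\ell_{i-1}+K_{L_i}$. The symbol $\int_\ell$ is the full loop integral divided by $i\pi^{2-\epsilon}$. We have $\Gamma_H=1$ and $\Gamma_A=i\gamma_5$. The bracket $\langle\cdots\rangle$ is the color trace times one quarter of the Dirac trace.

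Traces with a single $\Sigma$ vanish. With $\widetilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$, and a dot contracting both indices,

$$
\langle\Sigma_I\Sigma_L\rangle=-\tfrac12{\rm tr}\,F_I\cdot F_L ,
\qquad
\langle i\gamma_5\Sigma_I\Sigma_L\rangle=\tfrac12{\rm tr}\,F_I\cdot\widetilde F_L .
\tag{7}
$$

Every term of $\mathcal A^A$ thus contains at least two factors of $\Sigma$, and the term $k=2$ dominates at large $m$. The effective-theory amplitude and its form-factor-improved version are

$$
\mathcal A^A_{\rm EFT}=-\frac{\mathcal E}{2m^2},
\qquad
\mathcal A^A_{\rm EFT+FF}=\mathcal E\,C_0(0,0,q^2),
\qquad
\mathcal E=\tfrac12{\rm tr}\,(F\cdot\widetilde F)_N .
\tag{8}
$$

Here $C_0$ is the scalar triangle with internal mass $m$, and its arguments are the three external virtualities.

### A. Cuts and their geometry

A *cut* $\pi=(I_1,\dots,I_k)$ is a cyclically ordered partition of $\{0,1,\dots,n\}$ into $k$ non-empty *corners*, with $2\le k\le5$. We number the corners so that $0\in I_k$. With $Q_j=K_{I_1}+\dots+K_{I_j}$, the associated scalar integral is

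$$
S_\pi(m)=\int_\ell\frac1{D(\ell)\,D(\ell+Q_1)\cdots D(\ell+Q_{k-1})}.
\tag{9}
$$

These are the standard functions $B_0$, $C_0$, $D_0$ and $E_0$ [18].

The *center* of the cut is the value of $\ell$ in the span of the $Q_j$ at which all $k$ denominators are equal:

$$
r=-\tfrac12\sum_{i,j=1}^{k-1}Q_i\,(G^{-1})_{ij}\,Q_j^2 ,
\qquad G_{ij}=Q_i\cdot Q_j ,
\qquad R_\pi=r^2 .
\tag{10}
$$

For $k=2$ we always take $r=-Q_1/2$. We also need directions orthogonal to all corner momenta:

- For a box, we take $\xi^\mu=\epsilon^{\mu\nu\rho\sigma}Q_{1\nu}Q_{2\rho}Q_{3\sigma}$.
- For a triangle, we take the two null directions $\xi_\pm$, normalized by $\xi_+\cdot\xi_-=1$.
- For a bubble, we take a generic null vector $\xi$ with $\xi\cdot Q_1=0$.

These vectors may be complex.

We assume generic kinematics in the following sense. The matrix $G$ is non-singular for every cut, except for bubbles in which $I_1$ is a single parton. Moreover, no six denominators of a graph vanish together for any $\ell$ and $M^2$. These conditions exclude a set of measure zero.

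It follows that $\xi\cdot K_L\neq0$ for every non-empty proper subset $L$ of a corner. Indeed, splitting the corner at $L$ gives a cut with non-singular $G$, so the part $K_{L\perp}$ orthogonal to the corner momenta has non-zero square. For a box it is proportional to $\xi$, and for a triangle $K_{L\perp}^2=2(\xi_+\cdot K_L)(\xi_-\cdot K_L)$. For a bubble the statement holds for generic $\xi$.

## III. Calculation Details

### A. Corner amplitudes

We treat the Higgs boson as one more vertex, $V_{\{0\}}=1$, and set $V_I=0$ for all larger sets containing $0$. For $D(\ell)=D(\ell+K_I)=0$, the tree amplitude of a corner is

$$
T_I(\ell)=\sum_{k\ge1}(-1)^{k-1}\sum_{(L_1,\dots,L_k)}
\frac{V_{L_k}(\ell_{k-1})\cdots V_{L_1}(\ell_0)}{D(\ell_1)\cdots D(\ell_{k-1})},
\tag{11}
$$

summed over ordered partitions of $I$.

Consider the graphs of Eq. (6) that contain the propagators of a cut $\pi$, and shift each loop momentum so that $\ell$ enters $I_1$. Since $\Gamma_\varphi$ commutes with all vertices, their residues add up to

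$$
P_\pi(\ell)=(-1)^{k-1}\langle\Gamma_\varphi\,T_{I_k}(\ell+Q_{k-1})\cdots T_{I_1}(\ell)\rangle .
\tag{12}
$$

Each corner may be evaluated in its own gauge. To see this, define operators on families $\psi_L$, $L\subseteq I$, by

$$
\begin{aligned}
(\Pi^\mu\psi)_L&=(\ell+K_L)^\mu\psi_L+(J^\mu\psi)_L ,\\
(\mathcal H\psi)_L&=D(\ell+K_L)\,\psi_L+\sum_{L'\subsetneq L}V_{L\setminus L'}(\ell+K_{L'})\,\psi_{L'} .
\end{aligned}
\tag{13}
$$

Then $\mathcal H=(\gamma\cdot\Pi)^2-M^2+\chi$, where $\chi$ is multiplication by the family whose only non-zero entry is $\chi_{\{0\}}=1$. The conditions $\psi_\emptyset=1$ and $(\mathcal H\psi)_L=0$ for $L\subsetneq I$ fix $\psi_L$ recursively for $L\subsetneq I$. They give $(\mathcal H\psi)_I=T_I$.

Now let $\Omega$ be a family of color matrices on parton sets, with $\Omega_\emptyset=1$. Conjugation by $\Omega$ leaves $\chi$ unchanged and replaces $J$ by

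$$
J'^\mu=\Omega^{-1}(J^\mu\Omega+K^\mu\Omega),\qquad (K^\mu\Omega)_L=K_L^\mu\,\Omega_L .
\tag{14}
$$

The family $\Omega^{-1}\psi$ solves the transformed conditions. Since all lower components of $\mathcal H\psi$ vanish, $(\Omega^{-1}\mathcal H\psi)_I=(\mathcal H\psi)_I$. Hence $T_I$ is unchanged.

For a given direction $\xi$ we choose $\Omega_I=0$ and, recursively,

$$
\Omega_L=-\frac{(\xi\cdot J\,\Omega)_L}{\xi\cdot K_L},
\qquad \emptyset\ne L\subsetneq I .
\tag{15}
$$

This is a Wilson line along $\xi$. By Eq. (14), $\xi\cdot J'_L=0$ for every proper subset $L$ of the corner. From now on, **all currents in an expression that involves a direction $\xi$ are taken in this gauge**, and we drop the prime.

All cut propagators vanish on the line

$$
\ell=r+\lambda\xi,\qquad M^2=R_\pi+\lambda^2\xi^2 .
\tag{16}
$$

In the gauge (15), the vertices of proper subsets do not depend on $\lambda$. Only the single-vertex term of Eq. (11) grows, so

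$$
T_I=\sum_{j\ge-1}\lambda^{-j}\,T_I^{(j)},\qquad T_I^{(-1)}=2\,\xi\cdot J_I .
\tag{17}
$$

Let $r_0$ be the momentum entering the corner at $\lambda=0$, and let $r_i=r_{i-1}+K_{L_i}$. The uncut denominators are $\lambda a_i+\delta_i$, with $a_i=2\xi\cdot r_i$ and $\delta_i=r_i^2-R_\pi$. Expanding them gives, for $j\ge0$,

$$
T_I^{(j)}=(-1)^j\sum_{k=1}^{j+1}\ \sum_{(L_1,\dots,L_k)}
\frac{V_{L_k}(r_{k-1})\cdots V_{L_1}(r_0)}{a_1\cdots a_{k-1}}\;
h_{j+1-k}\Big(\frac{\delta_1}{a_1},\dots,\frac{\delta_{k-1}}{a_{k-1}}\Big).
\tag{18}
$$

Here $h_p$ is the sum of all monomials of degree $p$ in its arguments. With no arguments, it is $1$ for $p=0$ and $0$ otherwise.

The coefficient of $\lambda^p$ in the residue is therefore the finite sum

$$
P_\pi^{[p]}(\xi)=(-1)^{k-1}\sum_{\substack{j_1+\dots+j_k=-p\\ j_i\ge-1}}
\big\langle\Gamma_\varphi\,T_{I_k}^{(j_k)}\cdots T_{I_1}^{(j_1)}\big\rangle .
\tag{19}
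$$

We will need only $p\ge0$ and $k\le4$. Thus $j\le3$ suffices, however large $n$ is.

The lowest orders are short. In the following, $\sum_L$ runs over the non-empty proper subsets of a parton set $I$. For a corner containing only partons,

$$
T_I^{(0)}=V_I(r_0),\qquad
T_I^{(1)}=-\sum_L\frac{V_{I\setminus L}(r_0+K_L)\,V_L(r_0)}{2\,\xi\cdot K_L}.
\tag{20}
$$

For the Higgs boson alone, $T_{\{0\}}=1$. For the Higgs boson together with partons, $T^{(-1)}=T^{(0)}=0$. Using $\xi\cdot K_I=-\xi\cdot q$ and $V_L(\ell+q)-V_L(\ell)=2q\cdot J_L$, we find

$$
T^{(1)}_{I\cup\{0\}}=-\frac{q\cdot J_I}{\xi\cdot q},
\tag{21}
$$

$$
\begin{aligned}
T^{(2)}_{I\cup\{0\}}={}&\frac{(2r_0\cdot q+q^2)\,q\cdot J_I-(q\cdot K_I)\,V_I(r_0)}{2(\xi\cdot q)^2}\\
&+\frac1{2\,\xi\cdot q}\sum_L\left[
\frac{q\cdot J_{I\setminus L}\;V_L(r_0)}{\xi\cdot K_L}
-\frac{V_{I\setminus L}(r_0+q+K_L)\;q\cdot J_L}{\xi\cdot K_{I\setminus L}}\right].
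\end{aligned}
\tag{22}
$$

The first line of Eq. (22) comes from the two-vertex graphs and uses $(r_0+K_I+q)^2=r_0^2$. The second is the sum over the three positions of the Higgs vertex in the three-vertex graphs. There the product $V_{I\setminus L}(r_0+K_L)V_L(r_0)$ cancels, because

$$
\frac1{xy}+\frac1{yz}+\frac1{zx}=0
\quad\text{for}\quad
(x,y,z)=(\xi\cdot K_L,\ \xi\cdot K_{I\setminus L},\ \xi\cdot q),
\tag{23}
$$

these three numbers adding up to zero. As a result, Eq. (21) contains no $\Sigma$ and Eq. (22) is at most linear in $\Sigma$.

### B. Reduction of the integrand

We regard $\ell$ and $M^2$ as independent variables of degree one and two. A graph of Eq. (6) with $\nu$ propagators has a numerator of degree at most $\nu-1$. For the pseudoscalar the bound is $\nu-3$, since two vertices must supply a factor $\Sigma$.

Differences of denominators are affine in $\ell$ and independent of $M^2$. Modulo the denominators, the part of $\ell$ in the span of the corner momenta therefore equals $r$, and the orthogonal part obeys $\ell_\perp^2=M^2-R_\pi$. Each term left over by these substitutions has one propagator fewer and a degree lower by at least one. It thus obeys the same bound.

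For $\nu\ge5$, four differences fix $\ell$ completely and leave a constant numerator. For $\nu\ge6$, a linear combination of six denominators is a non-zero constant, so partial fractions lead to pentagons. We stop the reduction at $\nu=2$, and no tadpole arises.

After summing over graphs, the numerator belonging to each cut has the form

$$
\begin{aligned}
k=5:&\quad \Delta_\pi=e_\pi ,\\
k=4:&\quad \Delta_\pi=d_\pi+d'_\pi\,(M^2-R_\pi)+(\xi\cdot\ell)(\alpha+\beta M^2),\\
k=3:&\quad \Delta_\pi=c_\pi+c'_\pi\,(M^2-R_\pi)+\sum_\pm\big[\alpha_\pm\,\xi_\mp\cdot\ell+\beta_\pm\,(\xi_\mp\cdot\ell)^2\big],\\
k=2:&\quad \Delta_\pi=b_\pi+\beta_\mu(\ell-r)^\mu .
\end{aligned}
\tag{24}
$$

This is the decomposition of Ref. [11], restricted by the degree bound. No coefficient depends on $M^2$. For the pseudoscalar, the stronger bound gives $d'=c'=b=0$.

The terms with Greek coefficients integrate to zero. For bubbles this follows from the symmetry $\ell-r\to r-\ell$. For boxes and triangles, the tensor integrals are built from the metric and the corner momenta. The directions are orthogonal to those momenta, and $\xi_\pm^2=0$.

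Taking the residue on a cut gives

$$
P_\pi=\Delta_\pi+\sum_{\pi'}\frac{\Delta_{\pi'}}{\prod_{\rm extra}D},
\tag{25}
$$

where $\pi'$ runs over the cuts obtained by splitting corners of $\pi$. The product contains their additional denominators.

### C. Determination of the coefficients

*Pentagons.* The five propagators vanish at a single point, so

$$
e_\pi=P_\pi(r)\big|_{M^2=R_\pi}.
\tag{26}
$$

Any gauge may be used here.

*Boxes.* On the line (16), the pentagon terms of Eq. (25) fall like $1/\lambda$. The even part of $\Delta_\pi$ is $d_\pi+d'_\pi\lambda^2\xi^2$. Therefore

$$
d_\pi=P_\pi^{[0]}(\xi),\qquad d'_\pi=P_\pi^{[2]}(\xi)/\xi^2 .
\tag{27}
$$

*Triangles.* We parametrize the cut by $\ell=r+\lambda\xi_\pm+\rho\,\xi_\mp/\lambda$ and $M^2=R_\pi+2\rho$. The pentagon terms vanish as $\lambda\to\infty$.

Consider a box term with direction $\xi'$ and extra denominator $D(\ell+K)$. It tends to $(\alpha+\beta M^2)\,\xi'\cdot\xi_\pm/(2K\cdot\xi_\pm)$. The vector $\xi'$ lies in the plane of $\xi_+$ and $\xi_-$ and is orthogonal to $K$, which means

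$$
\frac{\xi'\cdot\xi_+}{K\cdot\xi_+}+\frac{\xi'\cdot\xi_-}{K\cdot\xi_-}=0 .
\tag{28}
$$

The boxes thus cancel in the average over the two signs, as in Ref. [12]. The averaged $\lambda^0$ term of $P_\pi$ is $c_\pi+2\rho\,c'_\pi$. Setting $\rho=0$, and also comparing positive powers of $\lambda$, we obtain

$$
c_\pi=\tfrac12\sum_\pm P_\pi^{[0]}(\xi_\pm),\qquad
\alpha_\pm=P_\pi^{[1]}(\xi_\pm),\qquad
\beta_\pm=P_\pi^{[2]}(\xi_\pm).
\tag{29}
$$

A non-zero $\rho$ changes each vertex by $2\rho\,\xi_\mp\cdot J_L/\lambda$, and each uncut denominator by a relative amount $O(\lambda^{-2})$. A parton corner is $O(\lambda)$ and changes by $2\rho\,\xi_\mp\cdot J_I/\lambda+O(\lambda^{-2})$.

A corner with the Higgs boson and partons is $O(\lambda^{-1})$. It changes only by $O(\lambda^{-3})$, because its two-vertex graphs have opposite leading denominators. For cuts with such a corner, the $\lambda^0$ term is independent of $\rho$, and $c'_\pi=0$.

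For the remaining triangles, multiplying the two parton corners gives

$$
c'_{(I,\bar I,\{0\})}=\sum_\pm\big\langle\Gamma_\varphi\,J_{\bar I\perp}\cdot J_{I\perp}\big\rangle_{\xi_\pm}.
\tag{30}
$$

The subscript indicates the gauge, and $X_\perp\cdot Y_\perp=(\xi_+\cdot X)(\xi_-\cdot Y)+(\xi_-\cdot X)(\xi_+\cdot Y)$.

*Bubbles.* Let $\pi=(I,\bar I\cup\{0\})$ with $I\ne N$. On the line (16), $M^2=K_I^2/4$ is fixed, so the box and pentagon terms vanish as $\lambda\to\infty$.

Let $\tau$ be a triangle obtained by splitting either corner into an ordered pair $(B,B')$, and let $K=-K_B-K_{B'}$ be the momentum of the unsplit corner. Its extra denominator is

$$
(\tfrac12K+K_B+\lambda\xi)^2-\tfrac14K^2=2\lambda\,\xi\cdot K_B-K_B\cdot K_{B'} .
$$

We now take the $\lambda^0$ term of Eq. (25) and use Eqs. (17), (21) and (29). For the scalar this gives

$$
\begin{aligned}
b_I={}&\frac{2\,{\rm tr}\big[(q\cdot J_{\bar I})(\xi\cdot J_I)\big]}{\xi\cdot q}
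-\sum_\tau\sum_\pm\Big[\zeta_\pm\,P_\tau^{[1]}(\xi^\tau_\pm)
+(K_B\cdot K_{B'})\,\zeta_\pm^2\,P_\tau^{[2]}(\xi^\tau_\pm)\Big],\\
\zeta_\pm={}&\frac{\xi\cdot\xi^\tau_\mp}{2\,\xi\cdot K_B},
\end{aligned}
\tag{31}
$$

where $\xi_\pm^\tau$ are the directions of $\tau$. By construction, the result does not depend on $\xi$.

Two special bubbles remain. If $I=\{i\}$ is a single gluon, the same argument applies with $\xi=p_i$. This choice is admissible because the Gram determinant of each $\tau$ is $-(p_i\cdot K_B)^2\neq0$. Then $\xi\cdot J_i=0$ and $\zeta_\pm=0$, so $b_{\{i\}}=0$.

The coefficient of $B_0(q^2)$ follows from ultraviolet finiteness. Only the terms $k=1$ and $k=2$ of Eq. (6) diverge. Their poles are $-{\rm tr}(J\cdot J)_N/\epsilon$ and $+{\rm tr}(J\cdot J)_N/\epsilon$, and they cancel. Hence $b_N=-\sum_{I\ne N}b_I$.

### D. Analytic checks

For two gluons with polarizations orthogonal to both momenta, each of the two triangles has $R_\pi=0$, $c_\pi=-\frac12q^2\,{\rm tr}\,J_1\cdot J_2$ and $c'_\pi=2\,{\rm tr}\,J_1\cdot J_2$. Integration gives the familiar result

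$$
\mathcal A^H={\rm tr}(J_1\cdot J_2)\,\big[(4m^2-q^2)\,C_0(0,0,q^2)+2\big].
$$

A stronger test is the three-gluon amplitude with helicities $++-$. It contains boxes, both kinds of triangle, bubbles and a rational term. Appendix A evaluates all of them by hand and recovers the known amplitude.

## IV. Analytic Results

### A. The amplitude for any number of jets

A factor $\mu^2$ integrates to $\frac12+O(\epsilon)$ in a triangle and to $O(\epsilon)$ in a box [19]. Integrating Eq. (24) therefore gives our main result. For every $n\ge2$ and every assignment of flavors, colors and helicities,

$$
\boxed{\begin{aligned}
\mathcal A^\varphi(m)={}&\sum_{\rm pentagons}e_\pi\,S_\pi
+\sum_{\rm boxes}\big[d_\pi+(m^2-R_\pi)\,d'_\pi\big]S_\pi\\
&+\sum_{\rm triangles}\Big\{\big[c_\pi+(m^2-R_\pi)\,c'_\pi\big]S_\pi+\tfrac12c'_\pi\Big\}\\
&+\sum_{\substack{I\subset N\\2\le|I|\le n-1}}b_I\,\big[B_0(K_I^2)-B_0(q^2)\big].
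\end{aligned}}
\tag{32}
$$

The coefficients are those of Eqs. (26), (27) and (29)–(31), with $P^{[p]}$ given by Eqs. (18) and (19). The coefficient $c'_\pi$ vanishes unless the Higgs boson is alone at its corner. For the pseudoscalar, $d'=c'=b=0$.

The subprocess enters only through the tree currents. The quark mass enters only through the scalar integrals and the factors $m^2$ shown. One set of coefficients thus serves for both heavy quarks and for any values of their masses. The scalar and pseudoscalar coefficients are two traces of the same matrices.

For example, the rational term of the scalar amplitude is, in every subprocess,

$$
\tfrac12\sum_\pi c'_\pi=\tfrac12\sum_{\emptyset\ne I\subsetneq N}\ \sum_\pm
{\rm tr}\,\big[J_{\bar I\perp}\cdot J_{I\perp}\big]_{\xi_\pm}.
\tag{33}
$$

### B. The pseudoscalar and the effective theory

Consider a triangle whose third corner contains the Higgs boson and at least one parton. Equation (19) becomes

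$$
P_\pi^{[0]}=\Big\langle\Gamma_\varphi\Big[T^{(2)}_{I_3}T^{(-1)}_{I_2}T^{(-1)}_{I_1}
+T^{(1)}_{I_3}\big(T^{(0)}_{I_2}T^{(-1)}_{I_1}+T^{(-1)}_{I_2}T^{(0)}_{I_1}\big)\Big]\Big\rangle .
\tag{34}
$$

By Eqs. (20)–(22), each term contains at most one $\Sigma$. For the scalar, the quark spin therefore drops out of these triangles at every multiplicity. For the pseudoscalar, they vanish altogether. We are left with

$$
\mathcal A^A(m)=\sum_{\emptyset\ne I\subsetneq N}c_I\,C_0(K_I^2,K_{\bar I}^2,q^2)
+\sum_{\rm boxes}d_\pi S_\pi+\sum_{\rm pentagons}e_\pi S_\pi .
\tag{35}
$$

Equations (7), (20) and (29) give the triangle coefficients as

$$
c_I=\frac14\sum_\pm{\rm tr}\Big[F_{\bar I}\cdot\widetilde F_I
-(\xi\cdot J_{\bar I})\,Z_I-Z_{\bar I}\,(\xi\cdot J_I)\Big]_{\xi=\xi_\pm},
\qquad
Z_I=\sum_L\frac{F_{I\setminus L}\cdot\widetilde F_L}{\xi\cdot K_L}.
\tag{36}
$$

In four dimensions a pentagon is a sum of boxes [18]. The pseudoscalar amplitude thus consists only of dilogarithmic functions of weight two, for any number of jets.

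At large $m$, the triangles approach $-1/(2m^2)$, while boxes and pentagons are $O(m^{-4})$ and $O(m^{-6})$. Since the coefficients do not depend on $m$, comparison with Eq. (8) yields the sum rule

$$
\sum_I c_I=\mathcal E .
\tag{37}
$$

Each $c_I$ is gauge invariant, because it is determined by $P_\pi$. The heavy-top amplitude therefore splits into gauge-invariant pieces, each with its own triangle form factor in the exact theory. Subtracting Eq. (8) gives

$$
\begin{aligned}
\mathcal A^A-\mathcal A^A_{\rm EFT+FF}={}&\sum_Ic_I\big[C_0(K_I^2,K_{\bar I}^2,q^2)-C_0(0,0,q^2)\big]\\
&+\sum_{\rm boxes}d_\pi S_\pi+\sum_{\rm pentagons}e_\pi S_\pi .
\end{aligned}
\tag{38}
$$

For each quark loop, this is the exact error of the approximation tested numerically in Ref. [7]. EFT+FF sets the virtualities $K_I^2$ and $K_{\bar I}^2$ to zero in every form factor, and it omits the boxes and pentagons.

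### C. Three jets

For $n=5$, Eq. (32) contains all subprocesses of Ref. [7] and their crossings. Table I counts the cuts for $gg\to ggg\Phi$.

| State | Pentagons | Boxes | Triangles | Bubble differences |
|---|---|---|---|---|
| $H$ | 25 | 50 | 50 | 15 |
| $A$ | 25 | 50 | 20 | 0 |

*Table I. Cuts that can contribute to one color ordering of five gluons. There are $n\binom{n-1}{k-2}$ cuts with the Higgs boson alone at a corner and $k\binom nk$ others. The 20 pseudoscalar triangles form 10 equal pairs.*

The quark channels are simpler, because each corner must carry no net flavor. With one quark pair, pentagons occur only with the Higgs boson alone at a corner. With two pairs there are no pentagons, and every box corner is a single vertex. In that case

$$
d_\pi=-\big\langle\Gamma_\varphi\,V_{I_3}(r+Q_2)\,V_{I_2}(r+Q_1)\,V_{I_1}(r)\big\rangle ,
\tag{39}
$$

where the three corners are the two quark pairs and the gluon, in any order. Equations (35), (36) and (39) then give the complete pseudoscalar four-quark amplitude.

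### D. The $CP$-mixed state $\Phi$

By Eq. (5), the part of the squared amplitude that is linear in both types of coupling is

$$
w_{\rm int}=\frac1{8\pi^4}\sum_{f,f'=t,b}m_fm_{f'}\,Y_f\widetilde Y_{f'}\;
{\rm Re}\sum_{\rm hel,\,col}\mathcal A^H(m_f)\,\mathcal A^A(m_{f'})^* .
\tag{40}
$$

Reflect the event in a plane containing the beam axis. By parity, $w_{\rm int}$ changes sign while the rest of $|\mathcal M_\Phi|^2$ does not. The signed angle $\Phi_2$ between the summed jet momenta on the two sides of the boson in rapidity also changes sign.

For reflection-symmetric cuts, the numerator of the counting asymmetry of Ref. [7] is therefore the integral of $w_{\rm int}\,{\rm sgn}(\sin2\Phi_2)$ over phase space and parton densities. Equation (32) gives this integrand analytically, for any number of jets and with independent $CP$ phases for the two quarks. It also supplies the weights needed to extend the three-jet observable of Ref. [3] to exact masses and quark channels.

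## V. Conclusions

We have obtained the leading-order gluon-fusion amplitude for a Higgs boson with general $CP$ couplings and any number of partons, with exact top- and bottom-quark masses. The result, Eq. (32), holds for all subprocesses and helicities at full color. Its coefficients are built from tree currents and do not depend on the mass in the loop. For three jets it replaces the numerical reduction of rank-five hexagons by explicit expressions.

For the pseudoscalar, only triangles with the Higgs boson alone at a corner contribute. Their coefficients sum to the heavy-top amplitude, and Eq. (38) states exactly what the form-factor-improved effective theory leaves out.

The work is analytic, and we report no new cross sections. The coefficients are written in terms of currents rather than simplified spinor products. Individual terms contain inverse Gram determinants, whose singularities cancel in the sum. The speed and stability of a numerical implementation remain to be tested.

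## Appendix A: The three-gluon amplitude

We evaluate $\mathcal A^H(1^+,2^+,3^-)$ and omit the factor $(\sqrt2g)^3\,{\rm tr}(T^{a_3}T^{a_2}T^{a_1})$. Null vectors are written as $|a\rangle[b|$, with $2\,(|a\rangle[b|)\cdot(|c\rangle[d|)=\langle ac\rangle[db]$. The currents are

$$
J_i=\frac{|\eta\rangle[i|}{\langle\eta i\rangle}\quad(i=1,2),\qquad
J_3=\frac{|3\rangle[\eta|}{[3\eta]},
$$

$$
J_{ij}=-\frac{2(J_j\cdot p_i)J_i-2(J_i\cdot p_j)J_j+(J_i\cdot J_j)(p_j-p_i)}{s_{ij}} .
$$

The last expression holds up to a multiple of $p_i+p_j$, which drops out. The gauge (15) is reached by taking the reference spinors from $\xi$. We set

$$
s=s_{12},\quad t=s_{23},\quad u=s_{13},\quad \sigma=s+u,\quad
\kappa=-\frac{\langle13\rangle\langle23\rangle[12]^2}{2stu\,\langle12\rangle}.
$$

The independent cuts give the following.

1. *Triangle $(2,3,\{1,0\})$.* For $\xi=|2\rangle[3|$, we have $T_3^{(-1)}T_2^{(-1)}=-t$, and Eq. (22) equals $2\kappa tu/s$. The other direction gives zero, so $c=-\kappa t^2u/s$. The triangle $(1,2,\{3,0\})$ vanishes.

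2. *Triangles with corners $\{2,3\}$, $1$ and $0$.* Here $R_\pi=0$. The two gauges give $J_\perp\cdot J_\perp=\kappa(\sigma^2-s^2)/\sigma$ and $-\kappa s^2/\sigma$. Summed over both orderings, the terms of $c$ with two factors of $\Sigma$ give $\kappa(s^2-s\sigma/2)$. The other terms give $\kappa tu\sigma/s$.

3. *Triangles with corners $\{1,2\}$, $3$ and $0$.* Again $R_\pi=0$, and each has $c'=-\kappa(t+u)$. The two values of $c$ sum to $\kappa s(t+u)/2$, entirely from terms with two factors of $\Sigma$.

4. *Bubble $\{2,3\}$.* For $\xi\to|3\rangle[2|$, only the triangles of item 2 contribute to Eq. (31). Their $P^{[1]}$ and $P^{[2]}$ terms are $2\kappa tu(3s+u)/\sigma^2$ and $-2\kappa stu/\sigma^2$. Hence $b=-2\kappa tu(2s+u)/\sigma^2$.

5. *Boxes $(1,2,3,0)$ and $(2,3,1,0)$.* The full coefficients are $\kappa st\,(s/4-m^2)$ and $\kappa tu\,(tu/s+3m^2-s/4)$.

The remaining cuts follow by exchanging gluons 1 and 2. Write $C(x)=C_0(0,0,x)$ and $C_1(x)=C_0(0,x,q^2)$, and label the boxes by their two-gluon invariants. Then

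$$
\begin{aligned}
\frac{\mathcal A^H}{\kappa}={}&st\Big(\frac s4-m^2\Big)D_0(s,t)
+\frac{tu}2\Big(\frac{tu}s+3m^2-\frac s4\Big)D_0(t,u)-\frac{t^2u}s\,C(t)\\
&+\frac{t+u}2\Big[\Big(\frac s2-2m^2\Big)C_1(s)-1\Big]
+\Big(s^2-\frac{s\sigma}2+\frac{tu\sigma}s\Big)C_1(t)\\
&+\Big(\sigma-\frac{2s^2}\sigma\Big)\big[2m^2C_1(t)+1\big]
-\frac{2tu(2s+u)}{\sigma^2}\big[B_0(t)-B_0(q^2)\big]+(t\leftrightarrow u),
\end{aligned}
\tag{A1}
$$

where the exchange applies to the whole expression. Up to the normalization convention, this is the result of Ellis, Hinchliffe, Soldate and van der Bij [8]. At large mass it reduces to $\mathcal A^H=-\kappa s^2/(3m^2)$.

The same terms test the sum rule (37). The parts of the triangle coefficients with two factors of $\Sigma$ add up to

$$
\kappa\Big[s^2-\frac{s(s+u)}2\Big]+\kappa\Big[s^2-\frac{s(s+t)}2\Big]+\kappa\,\frac{s(t+u)}2=\kappa s^2 .
$$

Direct evaluation of $-\frac12{\rm tr}(F\cdot F)_N$ gives the same value. All contributing field strengths have the same duality, so this is Eq. (37) up to a common factor $\pm i$.
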